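\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\psp}{\vspace{0.3cm}}
\newcommand{\ptl}{\partial}
\newcommand{\Str}{\mathrm{Str}\,}
\newcommand{\res}{\mathrm{res}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\E}{{\cal E}}
\newcommand{\C}{\mathbb{C}}
\begin{document}

\begin{center}{\LARGE \bf Hamiltonian Superoperators of Gel'fand-Dikii Type}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\LARGE \bf and Their Three Integrable Hierarchies}\end{center}

\vspace{0.3cm}

\begin{center}{\Large \bf Abstract}\end{center}

{\small We determine which Hamiltonians of lowest weight are integrable for the supersymmetric Gel'fand-Dikii brackets. For the $N=2$ algebra $W_n$ with any $n\geq 3$ there are exactly three, and the others have no higher conservation law at all. The same holds for the $N=2$ super KdV equation. We also prove that the four orthosymplectic series have exactly three integrable Hamiltonians in every rank $\geq 6$. In each series the three hierarchies come from one operator $L$, through $LD$, $LD^{-1}$ and a Berezinian of $L$. The $N=2$ super KdV equation with $a=1$, which had appeared to be isolated, is the Berezinian flow of $osp(2|2)$. This answers a question of Mathieu.}

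\section{Introduction}

The formal variational calculus of Gel'fand and Dikii [GD] was extended to supervariables by Xu [X], with the super KdV equation of [MR], [M1] as the model. Xu classified two families of Hamiltonian superoperators and attached many-body super KdV systems to one of them. The Hamiltonians of such systems contain free constants, and the Hamiltonian property does not tell us which constants give an integrable system. In this paper we solve this problem for the supersymmetric Gel'fand-Dikii brackets, which are the standard Hamiltonian superoperators extending the super-Virasoro algebra.

The first instance is the $N=2$ super KdV equation
$$\Phi_t=-\Phi_{xxx}+3(\Phi D_1D_2\Phi)_x+{a-1\over 2}(D_1D_2\Phi^2)_x+3a\Phi^2\Phi_x,\eqno(1.1)$$
which is integrable for $a=-2,1,4$ (cf. [LM1-2], [P]). Three special values were found again for the $N=2$ algebras $W_3$ in [Y], [BIKP] and $W_4$ in [YW]. Yung and Warner [YW] suggested that there are three hierarchies for every $W_n$, and Bonora, Krivonos and Sorin [BKS] conjectured the list of their bosonic limits. Three families were indeed constructed (cf. [IK2], [DG1-3], [KS]). As far as we know, the absence of further values had only been tested for $n\leq 4$, by searching for conservation laws of low weight and, for (1.1), by Painlev\'e analysis [BM]. The value $a=1$ belongs to none of the three families. Mathieu [M2, OP-6] asked why there are exactly three integrable cases and whether they have a Lie algebraic interpretation.

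We now state our results. The ground field is $\C$, $\ptl=\ptl_x$ and $D=\ptl_\theta+\theta\ptl$. The supervariable $U_j$ has parity $j$ and weight $j/2$, and $D$ has weight $1/2$. A {\it functional} is an integral $\int f\,dx\,d\theta$ of an odd differential polynomial $f$; thus all our functionals are even and local. It has {\it weight} $j$ if $f$ has weight $j+1/2$. A {\it conservation law} is a conserved functional. The {\it bosonic limit} is obtained by setting all anticommuting component fields to zero. By {\it constant fields} we mean constant values of the remaining components.

For $n\geq 2$, the operators of {\it type A} are
$$L=D^{2n-1}+U_2D^{2n-3}+U_3D^{2n-4}+\cdots+U_{2n-1}.\eqno(1.2)$$
Such an operator is of {\it type B} if $L^*=(-1)^nL$. Then $U_2=0$, and the free coefficients are the $U_j$ with $j\equiv 0,3\pmod 4$. An operator of {\it type D} is the sum of an operator of type B and $\Xi D^{-1}\Xi$, where $\Xi$ has parity $n$ and weight $n/2$. With the bracket recalled in Section 2, type A gives the $N=2$ algebra $W_n$, which is associated with $sl(n|n-1)$. For $n=2m$ and $n=2m+1$ respectively, type B is associated with $osp(2m-1|2m)$ and $osp(2m+1|2m)$, and type D with $osp(2m|2m)$ and $osp(2m+2|2m)$ (cf. [EH], [FR1-2]).

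The functional $\int U_3$ generates translations. The next weight is 2 in type A and 3 in types B and D. We normalize the linear term. The general Hamiltonian of this weight in the $U_j$ is then
$$H=\int \big(U_5+(2\tau-1)U_2U_3\big)\qquad\mbox{in type A},\eqno(1.3)$$
$$H=\int \Big(U_7+(\mu-1)U_3U_4+{\mu-\kappa-1\over 2}U_3DU_3\Big)\qquad\mbox{in types B, D}.\eqno(1.4)$$

{\bf Main Theorem}. (a) {\it In type A with $n\geq 3$, the flow of (1.3) has infinitely many commuting conservation laws if}
$$\tau={1\over n},\quad {1\over n-1},\quad 0.\eqno(1.5)$$
{\it For every other $\tau$, its conservation laws are spanned by $\int U_3$ and $H$.}

(b) {\it In type B with $n\geq 7$ and in type D with $n\geq 6$, the flow of (1.4) has infinitely many commuting conservation laws that do not vanish on constant fields if}
$$(\mu,\kappa)=\Big({3\over n},0\Big),\quad\Big({3\over n-1},0\Big),\quad (0,-3).\eqno(1.6)$$
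{\it For every other $(\mu,\kappa)$, each conservation law of weight $>3$ vanishes on constant fields.}

(c) {\it Equation (1.1) has a conservation law independent of its momentum and its Hamiltonian if and only if $a=-2,1$ or $4$.}
\psp

The three cases have the same origin in all types. Write $L=\E D+{\cal O}$, where $\E$ and ${\cal O}$ contain only powers of $\ptl$. The Lax operators are
$$LD,\qquad LD^{-1},\qquad (L\E^{-1})^2.\eqno(1.7)$$
We call the last one the {\it Berezinian} of $L$, because its bosonic limit is the ratio of the two blocks of $L$. Since $sl(2|1)\cong osp(2|2)$, the $N=2$ superconformal algebra starts two series. Type A gives $a=-2$ and $a=4$, and we shall see that the Berezinian of type D gives $a=1$.

In Section 2, we construct the three hierarchies. In Section 3, we prove that a single additional conservation law, of any weight, forces an explicit rational function to be constant. In Sections 4, 5 and 6, we compute this function and obtain (a), (b) and (c).

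\section{Three Hierarchies}

We use the calculus of super pseudodifferential operators (cf. [MR]). The differential part of $Q$ is $Q_+$, and $\Str Q$ is the integral of the coefficient of $D^{-1}$. We have $\Str PQ=(-1)^{PQ}\Str QP$, $(PQ)^*=(-1)^{PQ}Q^*P^*$ and $D^*=-D$. An operator containing only powers of $\ptl$ has zero supertrace.

Let ${\cal M}$ be the set of all series $L=D^{2n-1}+\sum_{j\geq 2}U_jD^{2n-1-j}$. A {\it gradient} of a functional $F$ on ${\cal M}$ is an odd operator $X$ with $\delta F=\Str(\delta L\,X)$. The Hamiltonian flow of $F$ is
$$L_t=(LX)_+L-L(XL)_+\eqno(2.1)$$
(cf. [FR1-2]). Adding $D^{1-2n}f$ to $X$ does not change $\delta F$, and it changes the coefficient of $D^{2n-2}$ in (2.1) by $\pm Df$. One chooses $f$ so that this coefficient vanishes.

In types B and D, one uses a gradient with $(LX)^*=-XL$. Then $L_t=PL+LP^*$ with $P=(LX)_+$, and $\Xi_t=P(\Xi)$ in type D. The coefficient of $D^{2n-2}$ now vanishes by symmetry.

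In the bosonic limit, $U_{2j}=w_j(x)$ and $U_{2j+1}=\theta v_j(x)$. On the components of $f_0+\theta f_1$, we have
$$D=\begin{pmatrix}0&1\\ \ptl&0\end{pmatrix},\qquad L=\begin{pmatrix}0&L_2\\ L_1&0\end{pmatrix},$$
$$L_2=\ptl^{n-1}+\sum_{j\geq 1}w_j\ptl^{n-1-j},\qquad L_1=L_2\ptl+\sum_{j\geq 1}v_j\ptl^{n-1-j}.\eqno(2.2)$$
The orders of these operators are $n_1=n$ and $n_2=n-1$. Moreover, $\Str\diag(Q_2,Q_1)=\int(\res Q_1-\res Q_2)dx$. Hence (2.1) becomes
$$L_{a,t}=(L_aX_a)_+L_a-L_a(X_aL_a)_+,\qquad \delta F=\int\res(\delta L_1X_1-\delta L_2X_2)\,dx.\eqno(2.3)$$
The bosonic limits of (1.7) are
$$\diag(L_2\ptl,L_1),\qquad \diag(L_2,L_1\ptl^{-1}),\qquad \diag(L_1L_2^{-1},L_1L_2^{-1}).\eqno(2.4)$$

In type A, the following theorem recovers the three known families; the third is due to [KS], [DG3] in $N=2$ superspace. For Drinfel'd-Sokolov hierarchies of orthosymplectic type, see [IK1]. We have not found the third family of type D in the literature, and we give one proof for all cases.
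\psp

{\bf Theorem 2.1}. {\it For $j\geq 1$, there are functionals $H_j^+,H_j^-,H_j^0$ of weight $j$ with gradients}
$$D(LD)^{{j\over n}-1},\qquad D^{-1}(LD^{-1})^{{j\over n-1}-1},\qquad \E^{-1}(L\E^{-1})^{2j-1}.\eqno(2.5)$$
{\it The members of each family commute, for all $j$ in type A and for odd $j$ in types B and D. If $j$ is prime to $n(n-1)$, they do not vanish on constant fields.}
\psp

{\it Proof}. We first work on ${\cal M}$. Put $M=LD$, $s=j/n$ and $H_j^+=s^{-1}\Str M^s$. Let $f$ be the coefficient of $D^0$ in $M^s$, and put $P=(M^s)_+-f$. Then $DPD^{-1}$ is a differential operator, and it equals $((DL)^s)_+-f$. Subtract $D^{1-2n}f$ from the gradient. Then (2.1) reads $M_t=[P,M]=[M,M^s-P]$. This has order at most $2n-2$, so it is the Hamiltonian flow. It conserves every $H_i^+$. For $H_j^-$, use $M=D^{-1}L$ and $s=j/(n-1)$ in the same way.

Next put $\Lambda=\E^{-1}L=D+\Psi$. The odd operator $\Psi$ contains only negative powers of $\ptl$. Thus $\delta\Lambda$ and $\Lambda^2=\ptl+(D\Psi)+\Psi^2$ contain only powers of $\ptl$. Let $X=\Lambda^{2j-1}\E^{-1}$. Since $\delta L=\delta\E\,\Lambda+\E\,\delta\Lambda$, we have
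$$\Str(\delta L\,X)=\Str(\delta\Lambda\,\Lambda^{2j-1}).\eqno(2.6)$$
The exterior derivative of this 1-form is
$$\sum_{r+s=2j-2}\big[\Str(\delta_2\Lambda\,\Lambda^r\,\delta_1\Lambda\,\Lambda^s)-\Str(\delta_1\Lambda\,\Lambda^r\,\delta_2\Lambda\,\Lambda^s)\big].$$
The terms with $r,s$ even are zero, and those with $r,s$ odd cancel by cyclicity. By the homotopy formula, (2.6) is the variation of a functional $H^0_j$.

The operators $LX$ and $XL=\Lambda^{2j}$ contain only powers of $\ptl$. So (2.1) has order at most $2n-3$, and it is the Hamiltonian flow. With $B=(\Lambda^{2j})_+$, its $D$-component is $\E_t=(LX)_+\E-\E B$. Hence $\Lambda_t=[B,\Lambda]$, and
$$\ptl_tH_i^0=\Str([B,\Lambda]\Lambda^{2i-1})=2\,\Str(B\Lambda^{2i})=0.$$

All these flows preserve differential operators, which settles type A. If $L^*=(-1)^nL$, then
$$(LD)^*=(-1)^nDL,\qquad (LD^{-1})^*=(-1)^{n-1}D^{-1}L,\qquad ((L\E^{-1})^2)^*=-\Lambda^2.$$
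Thus each gradient in (2.5) satisfies $(LX)^*=(-1)^jXL$. For odd $j$, the correction $f$ is therefore zero, and the flows restrict to the Hamiltonian flows of types B and D.

Finally, take $L_1=\ptl^n+v\ptl^{n-2}$ and $L_2=\ptl^{n-1}$ with $v$ constant. For odd $j$, the three densities are nonzero multiples of ${j/h\choose (j+1)/2}v^{(j+1)/2}$, where $h=n,n-1,1$. This proves the last assertion.$\qquad\Box$
\psp

We shall use the classical Miura theorem (cf. [KW], [DS]) in the following form. Factor $L_1$ and $L_2$ into first order factors $\ptl-\xi_i$ and $\ptl-\eta_j$, with $\sum\xi_i=\sum\eta_j$ in type A, and as in (5.1) below in types B and D. Let $V$ be the vector space of the points $p=(\xi,\eta)$. Then (2.3) is induced by
$$p_t=\ptl\,{\delta F\over\delta p},\eqno(2.7)$$
where $V$ is identified with $V^*$ by a nonzero multiple of the nondegenerate form $\sum\xi_i^2-\sum\eta_j^2$.

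A nonzero functional of $L_1,L_2$ remains nonzero as a functional of $p$. Indeed, at a generic constant $p$ the linearized Miura map is invertible on $e^{kx}$ for $k=0$ and for generic $k$, so it cannot annihilate the lowest term of a Taylor expansion. For the same reason, the linearizations of (2.3) and (2.7) at constant fields have the same characteristic polynomial.

\section{An Obstruction to Conservation Laws}

In this section, $V$ is any vector space of dimension $r\geq 2$ with a nondegenerate symmetric form. Functionals are integrals of differential polynomials in $p(x)\in V$, with the flows (2.7). Both $p$ and $\ptl$ have weight 1.

Let $F_0(p)$ be the density of $F$ on constant fields. The linearization of $\delta F/\delta p$ at a constant $p$ acts on $e^{kx}$ by a polynomial matrix $S^F(k,p)$, and $A^F(p)=S^F(0,p)$ is the Jacobian of $\nabla F_0$. Fix a homogeneous $H$, write $A=A^H$ and put
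$$\Pi(k,c;p)=\det(c-S^H(k,p)).\eqno(3.1)$$
We call $H$ {\it regular} if, for generic $p$, the polynomial $\Pi$ is irreducible in $\C[k,c]$ and $\Pi(0,c;p)$ has simple roots. A conservation law is {\it trivial} if it is a combination of $H$, $\int(p,p)$ and functionals of degree at most 1.

Let $H$ be regular. For a root $c(k,p)$ of $\Pi$, put $\omega=kc$. Since $c$ is integral over $\C[k]$, the function $\omega$ is affine in $k$ only if $c$ is constant in $k$. By irreducibility, $\omega_{kk}\not\equiv 0$. Hence we can define a rational 1-form on the irreducible hypersurface $\Pi=0$ by
$$\Theta=dk-d_p\omega\,(A-\omega_k)^{-1}.\eqno(3.2)$$

The equation $\Theta\wedge d\Theta=0$ says that Whitham's wave conservation law $k_t=\omega_x$ (cf. [W]) has a Riemann invariant. For two components, this is the asymptotic integrability of Kamchatnov [K]. We deduce it from one conservation law, using the theory of commuting hydrodynamic flows (cf. [T]) and the symbolic method of [GD].
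\psp

{\bf Lemma 3.1}. {\it If $H$ is regular and has a nontrivial conservation law $F$, then $\Theta\wedge d\Theta=0$.}
\psp

{\it Proof}. The flows $\ptl_t$ of $H$ and $\ptl_s$ of $F$ commute. Their linearizations therefore satisfy $\ptl_s{\cal K}^H-\ptl_t{\cal K}^F+[{\cal K}^H,{\cal K}^F]=0$. Expand the symbols in the number of $x$-derivatives of $p$; the leading terms are $\Omega^H=kS^H$ and $\Omega^F=kS^F$. In degree 0, we get $[\Omega^H,\Omega^F]=0$. Let $\omega^F$ be the eigenvalue of $\Omega^F$ on the eigenvector that belongs to $\omega$. In degree 1, we find that
$$\Omega^H_s-\Omega^F_t+\Omega^H_k\Omega^F_x-\Omega^F_k\Omega^H_x,\qquad\mbox{with}\;\;p_t=Ap_x,\;\;p_s=A^Fp_x,$$
is a sum of commutators with $\Omega^H$ and $\Omega^F$.

Take a diagonal entry in a common eigenbasis. An off-diagonal entry of a derivative of $\Omega^H$ or $\Omega^F$ is a difference of eigenvalues times a factor that depends only on the basis. So the off-diagonal contributions of the last two terms cancel, and we obtain
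$$d_p\omega\,(A^F-\omega^F_k)=d_p\omega^F(A-\omega_k).\eqno(3.3)$$
Together with $[A,A^F]=0$, this says that the maps $f=(\nabla H_0,\omega)$ and $g=(\nabla F_0,\omega^F)$ of the variables $(p,k)$ have commuting Jacobians.

The eigenvalues of $f'$ are $\omega_k$ and the eigenvalues $c_1,\dots,c_r$ of $A$. They are generically distinct. The form $\Theta$ is a left eigenvector for $\omega_k$, and its kernel is spanned by right eigenvectors $e_i$ for the $c_i$. Differentiating $f'e_j=c_je_j$ along $e_i$, we get
$$(c_j-\omega_k)\Theta(\nabla_{e_i}e_j)=\Theta(f''(e_i,e_j))=(c_i-\omega_k)\Theta(\nabla_{e_j}e_i).$$
The same equation holds for $g$, with the eigenvalues $c_i^F$ and $\omega^F_k$.

Suppose that $\Theta([e_i,e_j])\neq 0$ for some $i,j$. Then the points $(c_i,c_i^F)$, $(c_j,c_j^F)$ and $(\omega_k,\omega_k^F)$ are collinear. Integrating in $k$, we get $\omega^F=a(p)k+b(p)\omega+b_0(p)$. For fixed generic $p$, this holds on the whole irreducible curve $\Pi=0$. Its points over $k=0$ give $b_0=0$, and so $S^F=a+bS^H$. Now (3.3) reduces to $k\,da+\omega\,db=0$. Thus $a$ and $b$ are constants.

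After subtracting a trivial conservation law, we have $F_0=0$ and $S^F=0$. The expansion of $F$ at a generic constant $p$ then begins in a degree $m\geq 3$, and its lowest term is conserved by the linearized flow. Evaluate the symbol of this term on eigenvectors with wave numbers $k_1+\cdots+k_m=0$. Its product with $\sum_l\omega(k_l)$ is zero. The sum is not identically zero for any choice of branches, because $m\geq 3$ and $\omega_{kk}\not\equiv 0$. So the lowest term vanishes, which is a contradiction.$\qquad\Box$
\psp

Next we turn this into a test that can be computed. Let $V'\subset V$ be a subspace with $\nabla H_0(V')\subset V'$, and let $\alpha$ be a linear function on $V'$. Suppose that for generic $p\in V'$ we are given a simple root $c(k,p)$ of $\Pi$ near $k=\alpha(p)$, not constant in $k$, such that
$$\omega(\alpha(p),p)=\alpha(\nabla H_0(p)).\eqno(3.4)$$
Put $\nu(p)=\omega_k(\alpha(p),p)$. Assume that $A-\nu$ is generically invertible on $V'$, and define a vector field $Y$ on $V'$ by
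$$(A-\nu)Y=p.\eqno(3.5)$$

{\bf Theorem 3.2}. {\it If $H$ is regular and the derivative $Y(\nu)$ is not constant, then every conservation law of $H$ is trivial.}
\psp

{\it Proof}. Otherwise $\Theta\wedge d\Theta=0$. Since $c$ is not constant in $k$, the function $\det(A-\omega_k)$ does not vanish identically over $V'$. So we may restrict $\Theta$ to $V'\times\C$. Use the coordinate $y=k-\alpha(p)$, and put $\tilde\omega=\omega-\alpha(\nabla H_0)=y\nu+O(y^2)$. Then
$$\Theta=dy-d_p\tilde\omega\,(A-\tilde\omega_y)^{-1}=dy-y\gamma+O(y^2),\qquad\gamma=d\nu\,(A-\nu)^{-1}.$$
The terms of first order in $y$ in $\Theta\wedge d\Theta=0$ give $d\gamma=0$. By homogeneity, $\gamma$ is invariant under dilations. Cartan's formula shows that its value on the Euler field is constant. This value is $Y(\nu)$.$\qquad\Box$
\psp

We shall apply the theorem in two ways. In the {\it mirror test}, $V'$ is the hyperplane $\xi_1=\xi_2$, $\alpha=0$, and $\nu$ is the eigenvalue of $A$ on the normal direction. If this eigenvalue is simple, then $A-\nu$ is invertible on $V'$. In the {\it root test}, $V'=V$, and then $c$ is automatically nonconstant in $k$.

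\section{The $N=2$ Algebras $W_n$}

In this section, $n\geq 3$ and $H$ is given by (1.3). Put $J=w_1$. The bosonic limit of $H$ is $\int(v_2+(2\tau-1)Jv_1)dx$. In (2.3), we have
$$X_a=\ptl^{2-n_a}+(2\tau-1)\ptl^{1-n_a}J+\ptl^{-n_a}f_a,\qquad f_1-f_2=(2\tau-1)v_1.$$
Hence $(L_aX_a)_+$ and $(X_aL_a)_+$ both begin with $\ptl^2+2\tau J\ptl$, and $(L_1X_1)_+-(L_2X_2)_+=2\tau v_1$. Comparison with (2.4) shows that $H_2^+,H_2^-,H_2^0$ are the Hamiltonians with the values (1.5).

We add a third operator $L_3=\ptl$, of order $n_3=1$. It satisfies an equation of the same form, since $(\ptl^2+2\tau\ptl J)\ptl=\ptl(\ptl^2+2\tau J\ptl)$. Let $\hat L_a$ be obtained from $L_a$ by replacing $\ptl$ with $\ptl-\tau J$. Its second coefficient is $e_aJ$, where
$$e_1=1-n\tau,\qquad e_2=1-(n-1)\tau,\qquad e_3=-\tau,\qquad e_1=e_2+e_3.\eqno(4.1)$$
The values (1.5) are the zeros of $e_1e_2e_3$. From now on, we assume $e_1e_2e_3\neq 0$.

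By (2.7), $J_t=K_x$ for a differential polynomial $K$. Conjugation by $\exp(\tau\int J)$ gives
$$\hat L_{a,t}=(\ptl^2+Z_a-e_aJ_x)\hat L_a-\hat L_a(\ptl^2+Z_a+e_aJ_x),\qquad a=1,2,3,\eqno(4.2)$$
for differential polynomials $Z_a$ with $Z_1-Z_2=\tau(2v_1-J_x)$.

For $Q=\ptl^N+l_1\ptl^{N-1}+l_2\ptl^{N-2}+\cdots$, put $\pi(Q)=2l_2-l_1^2+(1-N)l_{1,x}$. One checks that $\pi(\hat Q)=\pi(Q)+2\tau Jl_1-N\tau^2J^2$. The coefficient of $\ptl^{n_a-1}$ in (4.2) gives $n_aZ_a=\pi(\hat L_a)-e_aK$. Therefore $n_1Z_1-n_2Z_2-Z_3=2v_1-J_x$, and so
$$e_1Z_1=e_2Z_2+e_3Z_3.\eqno(4.3)$$

On constant fields, we regard an operator $Q$ as a function $Q(z)$. We put
$$z_\pm=q\pm{k\over 2},\qquad \sigma={Q(z_+)+Q(z_-)\over 2},\qquad\Delta={Q(z_+)-Q(z_-)\over k}.\eqno(4.4)$$
In this section, $\sigma_a$ and $\Delta_a$ refer to $Q=\hat L_a$, and $\xi_i,\eta_j$ denote the roots of $\hat L_1,\hat L_2$. These roots are linear functions on $V$.
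\psp

{\bf Lemma 4.1}. {\it The bosonic limit of $H$ is regular, and the mirror test applies.}
\psp

{\it Proof}. Take a perturbation proportional to $e^{kx+\omega t}$, with $\omega=kc$ and $c=2q$. Then (4.2) gives
$$(\omega-2kz-k^2)\,\delta\hat L_a(z)=(\delta Z_a-ke_a\delta J)\hat L_a(z)-(\delta Z_a+ke_a\delta J)\hat L_a(z+k).$$
At $z=z_-$, we get $\Delta_a\delta Z_a+2e_a\sigma_a\delta J=0$. If $\delta J$ and all $\delta Z_a$ vanish, so does the perturbation. By (4.3) and $\Delta_3=1$, every eigenvalue is thus a zero of
$$\tilde\Pi=e_1^2\sigma_1\Delta_2-e_2^2\Delta_1\sigma_2-e_3^2\sigma_3\Delta_1\Delta_2.\eqno(4.5)$$
This polynomial has degree $2n-2=\dim V$ in $q$, with leading coefficient $-1$. At $k=0$, it equals
$$e_1^2\hat L_1\hat L_2'-e_2^2\hat L_1'\hat L_2-e_3^2\hat L_3\hat L_1'\hat L_2'.\eqno(4.6)$$

Let ${\cal F}$ be the field generated by $J$ and the coefficients of $\hat L_1,\hat L_2$. The constant terms of $\hat L_1$ and $\hat L_2$ are independent variables, because $n\geq 3$. Expression (4.6) has total degree one in them, with the coprime coefficients $e_1^2\hat L_2'$ and $-e_2^2\hat L_1'$. So it is irreducible over ${\cal F}$, and its roots are simple. It follows that $\tilde\Pi$ is irreducible over ${\cal F}$ and proportional to $\Pi$.

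The point $(z_+,z_-)=(\xi_1,\xi_2)$ lies on the curve $\tilde\Pi=0$. It is a smooth point, since for $\xi_1=\xi_2$ the derivative $\tilde\Pi_q$ at this point becomes
$$-\hat L_1''\,(e_2^2\hat L_2+e_3^2\hat L_3\hat L_2')\not\equiv 0.\eqno(4.7)$$
Likewise $(\eta_1,\eta_2)$ is a smooth point, since $\hat L_2''(e_1^2\hat L_1-e_3^2\hat L_3\hat L_1')\not\equiv 0$ for $\eta_1=\eta_2$.

The absolute Galois group of ${\cal F}$ permutes the components of the curve transitively. The normal subgroup fixing ${\cal F}(\xi)$ preserves the component through the first point, and hence preserves every component. The same holds for ${\cal F}(\eta)$. These two subgroups generate the group, because ${\cal F}(\xi)\cap{\cal F}(\eta)={\cal F}$. Thus there is only one component, and $H$ is regular.

On the mirror, the root $q=\xi_1$ is simple by (4.7). It does not remain constant as $k$ varies. Indeed, the constant term of $\hat L_2$ enters $\tilde\Pi(k,\xi_1)$ with the coefficient $-e_2^2\Delta_1$, which is not identically zero for $n\geq 3$.$\qquad\Box$
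\psp

Now we compute $Y(\nu)$ on the mirror $\xi_1=\xi_2=w$. In the dispersionless limit of (4.2), every root $y$ of $\hat L_a$ satisfies $y_t=(y^2+Z_a)_x$. Thus $\nu=2w$, and (3.5) reads
$$2(y-w)Y(y)+Y(Z_a)=y.\eqno(4.8)$$
The sum of the roots of $\hat L_a$ is $-e_aJ$. For $a=1$, we get $Y(Z_1)=w$, and $Y(y)=1/2$ for the $n-2$ other roots. Hence $Y(\nu)=1-n/2-e_1Y(J)$.

For $a=2,3$, put $R_a=\hat L_a(w)/\hat L_a'(w)$. Solving (4.8) for $Y(y)$ and summing over the roots, we find
$$w-Y(Z_a)=(n_a+2e_aY(J))R_a.$$
By (4.1) and (4.3), $\sum_{a=2,3}e_a(w-Y(Z_a))=0$. Therefore
$$Y(\nu)=1-{n\over 2}+{e_1\over 2}\cdot{(n-1)e_2R_2+e_3R_3\over e_2^2R_2+e_3^2R_3}.\eqno(4.9)$$
The last fraction is a fractional linear function of $R_2/R_3$, with determinant $e_2e_3((n-1)e_3-e_2)=-e_2e_3$. The ratio $R_2/R_3$ varies with the constant term of $\hat L_2$. Since $e_1e_2e_3\neq 0$, the function (4.9) is not constant. This leads to:
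\psp

{\bf Theorem 4.2}. {\it Let $n\geq 3$. If $\tau$ is one of the values (1.5), then $H$ belongs to a hierarchy of Theorem 2.1. Otherwise, every conservation law is a combination of $\int U_3$ and $H$.}
\psp

{\it Proof}. Let $e_1e_2e_3\neq 0$, and let $F$ be a conservation law. The bosonic limit of $\int U_3$ is a nonzero multiple of $\int(p,p)$. The linear functionals of $p$ have weight 0, which does not occur in $F$. By Theorem 3.2, we may therefore assume that the bosonic limit of $F$ is zero.

The bosonic limit is injective on linear functionals. It is also injective on quadratic ones, since it sends
$$\int U_{2i+1}\ptl^lDU_{2j+1},\qquad \int U_{2i}\ptl^lDU_{2j},\qquad\int U_{2i+1}\ptl^lU_{2j}$$
to $\int v_i\ptl^lv_j$, $\int w_i\ptl^{l+1}w_j$ and $\int v_i\ptl^lw_j$, and integration by parts gives the same relations on both sides. So if $F\neq 0$, its lowest term has degree $m\geq 3$. This term is conserved by the linearization of the flow at $L=D^{2n-1}$.

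On the commuting components, the eigenvalues of this linearization are $2kq$, where $q$ is a root of (4.5) for $\hat L_a=z^{n_a}$. They have the form $\lambda k^2$. At $q=0$, exactly one term of (4.5) is nonzero, because exactly one $n_a$ is even. Hence $\lambda\neq 0$. Supersymmetry commutes with the flow and, for $k\neq 0$, maps the commuting components isomorphically onto the anticommuting ones. So the latter have the same eigenvalues.

On symbols of degree $m$, the flow therefore has the eigenvalues $\sum_l\lambda_lk_l^2$ with all $\lambda_l\neq 0$. None of them vanishes identically on $\sum_lk_l=0$. Thus $F=0$.$\qquad\Box$
\psp

{\bf Example}. For $n=3$, the three known values of the parameter in [BKS, (3.5)] are proportional to $20,-4,-16$. These are the values of $20-72\tau$ at $\tau=0,1/3,1/2$. For every $n\geq 3$, the operators (2.4) give the three bosonic hierarchies listed in the conjecture of [BKS].

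\section{The Orthosymplectic Series}

In this section, $H$ is given by (1.4), with $n\geq 7$ in type B and $n\geq 6$ in type D. In the bosonic limit, $L_a^*=(-1)^{n_a}L_a$. In type D, the operator of odd order has a tail of the form $f\ptl^{-1}f$. The Miura map is
$$L_1=(\ptl+\xi_1)\cdots(\ptl+\xi_{m_1})\,\ptl^{d_1}(\ptl-\xi_{m_1})\cdots(\ptl-\xi_1),\eqno(5.1)$$
and similarly for $L_2$, with $\eta_j,m_2,d_2$. Here $n_a=2m_a+d_a$. One of the $d_a$ is 0; the other is 1 in type B and $-1$ in type D. We have $m_2\geq 3$ and $m_1-m_2\in\{0,1\}$.

Let $u_a$ be the coefficient of $\ptl^{n_a-2}$ in $L_a$. Then $v_1=u_1-u_2$ and $w_2=u_2$, and $v_3$ is the difference of the coefficients of $\ptl^{n_a-4}$. So (2.3) becomes
$$L_{a,t}=P_aL_a+L_aP_a^*,\qquad P_a=\ptl^3+\beta_a\ptl+{(n_a+1)\beta_{a,x}-3u_{a,x}\over 2},\eqno(5.2)$$
$$\beta_1=(\mu-\kappa)u_1+\kappa u_2,\qquad\beta_2=-\kappa u_1+(\mu+\kappa)u_2.\eqno(5.3)$$
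The last term of $P_a$ is forced by the order of $L_{a,t}$. Comparison with (2.4) shows that $H_3^+,H_3^-,H_3^0$ are the Hamiltonians with the values (1.6). The dispersionless equations are
$$\xi_{i,t}=(\xi_i^3+\beta_1\xi_i)_x,\quad\eta_{j,t}=(\eta_j^3+\beta_2\eta_j)_x,\quad u_1=-\sum\xi_i^2,\quad u_2=-\sum\eta_j^2.\eqno(5.4)$$

On constant fields, $L_a(z)=z^{d_a}Q_a(z^2)$ with $Q_a$ monic of degree $m_a$. Define $\sigma_a,\Delta_a$ by (4.4) for $L_a$. Let $\chi_a=1,\;q,\;q/(z_+z_-)$ for $d_a=0,1,-1$, respectively. Put
$$s_a={\sigma_a\over\chi_a},\qquad t_a={n_a\sigma_a-q\Delta_a\over\chi_a}=2m_as_a-R_a,\qquad R_a=2\zeta_a{Q_a(z_+^2)-Q_a(z_-^2)\over z_+^2-z_-^2},\eqno(5.5)$$
where $\zeta_a=q^2$ if $d_a=0$, and $\zeta_a=q^2-k^2/4$ otherwise. These are polynomials in $q^2$ and $k$. In $q^2$, the polynomial $s_a$ is monic of degree $m_a$, and $t_a$ has smaller degree.

Write a perturbation of $L_a$ as $e^{kct}e^{kx/2}\delta L_a(\ptl)e^{kx/2}$. Then $\delta L_a(q)/\chi_a$ is a polynomial in $q^2$, and (5.2) gives
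$$(c-\beta_a-k^2/4-3q^2)\,\delta L_a(q)/\chi_a=t_a\delta\beta_a-3s_a\delta u_a.\eqno(5.6)$$
From now on, we evaluate (5.5) at $q^2=q_a^2=(c-\beta_a-k^2/4)/3$. If $\delta u_1=\delta u_2=0$, the perturbation vanishes. Thus every eigenvalue $c$ is a zero of
$$\tilde\Pi=9s_1s_2-3(\mu+\kappa)s_1t_2-3(\mu-\kappa)t_1s_2+\mu^2t_1t_2.\eqno(5.7)$$
For $\kappa=0$, the bosonic system splits into two {\it factors}, one for each $L_a$, and $3s_a-\mu t_a$ plays the role of (5.7). These polynomials have the same degree in $c$ as the corresponding $\Pi$. So they are proportional to $\Pi$ whenever they are irreducible.
\psp

{\bf Lemma 5.1}. {\it If $\kappa\neq 0$, the bosonic limit of $H$ is regular and the mirror test applies. If $\kappa=0$, the factor of $L_a$ is regular when $\mu=0$ or $3/\mu-n_a\notin\{0,\pm 1\}$.}
\psp

{\it Proof}. Let $\kappa\neq 0$. The constant term of $Q_a$ enters $s_a$ with coefficient 1 and does not enter $R_1$ or $R_2$. So we can use $s_1,s_2$ as independent variables in place of these constant terms. Now (5.7) is a bilinear form in $(s_1,R_1)$ and $(s_2,R_2)$, with constant coefficients and determinant $9\kappa^2\neq 0$. Hence it is irreducible, up to a common factor of $R_1$ and $R_2$.

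The fraction in $R_a$ is monic of degree one in the linear coefficient of $Q_a$. That coefficient occurs nowhere else in $R_1,R_2$, since $m_a\geq 3$. Moreover, $\zeta_1$ and $\zeta_2$ are distinct and irreducible. So $\tilde\Pi$ is irreducible over the field ${\cal F}$ generated by the coefficients of $Q_1,Q_2$. At $k=0$, it is irreducible up to one possible factor $c-\beta_1$. Thus its roots are simple.

The point at which the first operator has $(z_+,z_-)=(\xi_1,\xi_2)$ lies on the curve. For $\xi_1=\xi_2$ and $k=0$, the function $s_1$ has a double zero in $c$ at this point, and $R_1$ has a simple zero. Since $s_2$ is free and $R_2\not\equiv 0$ there, $\tilde\Pi$ has a simple zero. So the point is smooth. The same holds for $(\eta_1,\eta_2)$, and the Galois argument in Lemma 4.1 proves regularity.

If the branch on the mirror were constant in $k$, then $s_1=R_1=0$ along it, again because $s_2$ is free. This would give $L_1(z_+)=0$ with $z_+$ nonconstant, which is impossible.

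Let $\kappa=0$, $\mu\neq 0$ and $b=3/\mu-n_a\notin\{0,\pm1\}$. The curve is $(b\sigma_a+q\Delta_a)/\chi_a=0$. In the $(k,q^2)$-plane, it is the generic member of the linear system spanned by the polynomials $\varphi_j$ obtained from $z^{d_a+2j}$ in place of $L_a$. Each $\varphi_j$ is homogeneous of degree $j$ in $q^2,k^2$. We have
$$\varphi_0=b+d_a\neq 0,\qquad\varphi_1\neq 0,\qquad\varphi_0\varphi_2-\varphi_1^2=\zeta_a(b^2k^2-4q^2).$$
The last expression is not the square of a linear form in $q^2,k^2$. So $\varphi_1$ and $\varphi_2$ are algebraically independent, and the curve is irreducible by Bertini's theorem. The roots at $k=0$ are simple, because the constant term is free. For $\mu=0$, the curve is $s_a=0$. The same proof applies, with $\varphi_0=1$ and $\varphi_0\varphi_2-\varphi_1^2=\zeta_ak^2$.$\qquad\Box$
\psp

{\bf Lemma 5.2}. {\it If $\mu\kappa\neq 0$, the bosonic system has only trivial conservation laws.}
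\psp

{\it Proof}. On the mirror, $\nu=3\xi_1^2+\beta_1$. By (5.4), equation (3.5) gives $Y(\beta_1)=1$, $Y(\xi_i)=0$ for $i\geq 3$, and
$$Y(u_2)=-G\,(1-Y(\beta_2)),\qquad G=\sum_j{2\eta_j^2\over 3\eta_j^2+\beta_2-\nu}.$$
Solving for $Y(u_1)$ by (5.3), we obtain
$$Y(\nu)=1-{3\over 2}Y(u_1)=1-{3\over 2}\cdot{1-\mu G\over\mu-\kappa-\mu^2G}.$$
The last fraction has determinant $\mu\kappa$, and $G$ is not constant. Apply Theorem 3.2.$\qquad\Box$
\psp

{\bf Lemma 5.3}. {\it The following systems have only trivial conservation laws:}

(i) {\it the bosonic system with $\mu=0$ and $\kappa\neq 0,-3$;}

(ii) {\it the factor of $L_a$ with $\kappa=0$, $\mu\neq 0$ and $3/\mu-n_a\notin\{0,\pm 1\}$;}

(iii) {\it the factor of $L_1$ with $\mu=\kappa=0$.}
\psp

{\it Proof}. In (i), put $h=-3/\kappa$ and $b=h-1$. In (ii), put $h=3/\mu$ and $b=h-n_a$; we rename the operator under consideration $L_1$ and replace $L_2$ by 1. In both cases there is a single function $\beta=3(u_1-u_2)/h$. Put $\lambda(z)=z^bL_1(z)/L_2(z)$ and
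$$\ell(T)={z\lambda'(z)\over\lambda(z)}\Big|_{z^2=T}=h+\sum_i{2\xi_i^2\over T-\xi_i^2}-\sum_j{2\eta_j^2\over T-\eta_j^2}.$$
Write $z_+/z_-=e^{2\phi}$ and $L_a(z_+)/L_a(z_-)=e^{2\psi_a}$. The equation of the curve becomes
$$\tanh\psi_1=\tanh\psi_2-b\tanh\phi.\eqno(5.8)$$

We use the root test with $\alpha=\xi_1-\xi_2$, at the point $(z_+,z_-)=(\xi_1,\xi_2)$. Since $\omega=z_+^3-z_-^3+\beta k$, condition (3.4) holds. Near this point, the curve is $L_1(z_+)=e^{2\psi_1}L_1(z_-)$, with $\psi_1$ defined by (5.8). Its tangent direction gives $\nu=3T+\beta$, where
$${T-\xi_2^2\over T-\xi_1^2}={dz_+\over dz_-}=e^{2\psi_1}{L_1'(\xi_2)\over L_1'(\xi_1)}=\rho\,{\xi_3^2-\xi_2^2\over\xi_3^2-\xi_1^2}.\eqno(5.9)$$
Here $\rho$ does not depend on $\xi_3$. It tends to $-1$ as $\xi_2\to\xi_1$, so $\rho\not\equiv 1$. Since (5.9) is not identically 1, the root $c$ is simple.

Fix generic values of all coordinates except $\xi_3$, and use (5.9) to express $\xi_3^2$ through $T$. Then $\ell=\ell(T)$ becomes a rational function of $T$. Its residues at $T=\xi_1^2$ and $T=\xi_2^2$ are
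$$2\xi_1^2\,{2-\rho\over 1-\rho},\qquad 2\xi_2^2\,{2-\rho^{-1}\over 1-\rho^{-1}}.\eqno(5.10)$$
At least one of them is nonzero. In particular, $\ell\not\equiv 0$.

Let $Y_0=\sum_yy(y^2-T)^{-1}\ptl_y$, where $y$ runs over all the coordinates. By (5.4), we have $\det(A-\nu)=(\ell/h)\prod_y3(y^2-T)$ and
$$(A-\nu)Y_0=(3+Y_0(\beta))p={3\ell\over h}\,p.$$
Therefore
$$Y(\nu)=1+h\,{Y_0(T)-1\over\ell}.\eqno(5.11)$$
Logarithmic differentiation of the product $\lambda'(\xi_i)$ gives
$$Y_0\Big(\log{\lambda'(\xi_i)\over T-\xi_i^2}\Big)={\ell-1+Y_0(T)\over\xi_i^2-T}\qquad\mbox{for}\;\;i=1,2.$$
By (5.9), the difference of these two logarithms is $g=2(b\phi+\psi_1-\psi_2)$, evaluated at our point. Hence
$$\sum_y{y\,\ptl_yg\over y^2-T}=(\ell-1+Y_0(T))\Big({1\over\xi_1^2-T}-{1\over\xi_2^2-T}\Big).\eqno(5.12)$$

Suppose that (5.11) is constant. Then $\ell-1+Y_0(T)=C\ell$ for a constant $C$. By (5.8), $g$ does not depend on $\xi_3$. So the left side of (5.12) has only simple poles as a function of $T$. By (5.10), the right side has a double pole unless $C=0$. Thus $C=0$, and all $\ptl_yg$ vanish. Since $g=0$ for $\xi_1=\xi_2$, we get $g=0$, that is,
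$$\tanh(\psi_2-b\phi)=\tanh\psi_2-b\tanh\phi.\eqno(5.13)$$
In (i), $\psi_2$ and $\phi$ are independent, and the terms linear in $\phi$ give $b=0$. In (ii), $\psi_2=0$, and the cubic terms give $b^3=b$. Both conclusions contradict the assumptions. So Theorem 3.2 applies.

In (iii), we have $\beta=0$ and $e^{2\psi_1}=-1$. Take $\lambda=L_1$. Then (5.9) holds with
$$\rho=(\xi_2/\xi_1)^{d_1+1}\prod_{i\geq 4}{\xi_2^2-\xi_i^2\over\xi_1^2-\xi_i^2}.$$
This is not identically 1, because $d_1=-1$ implies $m_1\geq 4$. Equation (5.12) holds with $g$ constant. Thus $Y(\nu)=Y_0(T)=1-\ell$, which is not constant by (5.10).$\qquad\Box$
\psp

{\bf Theorem 5.4}. {\it The flow of (1.4) has a conservation law of weight $>3$ that does not vanish on constant fields if and only if $(\mu,\kappa)$ is one of the pairs (1.6). In these cases, $H$ belongs to a hierarchy of Theorem 2.1.}
\psp

{\it Proof}. Only the necessity remains to be proved. Let $F$ be such a conservation law. If $\kappa\neq 0$, then $(\mu,\kappa)=(0,-3)$ by Lemmas 5.2 and 5.3(i).

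Let $\kappa=0$. The matrix $A$ has two generically invertible blocks, which are homogeneous in $\xi$ and in $\eta$, respectively. So they generically have no common eigenvalue. Since $[A,A^F]=0$, we get $F_0=f_1(\xi)+f_2(\eta)$. The restrictions of $F$ to $\eta=0$ and to $\xi=0$ are conservation laws of the two factors. Hence Lemma 5.3 restricts $\mu$ whenever $f_a\neq 0$.

Now we use supersymmetry. If $L_1(z)=zL_2(z)$ on constant fields, then all odd supervariables vanish and all even ones are constant. An odd density vanishes there. This gives
$$f_2(\eta)=-f_1(\eta)\;\;\mbox{if}\;m_1=m_2,\qquad f_2(\eta)=-f_1(\eta,0)\;\;\mbox{if}\;m_1=m_2+1.\eqno(5.14)$$
Therefore $f_1\neq 0$. By Lemma 5.3, $\mu\neq 0$ and $h=3/\mu$ is $n-1$, $n$ or $n+1$.

Suppose that $h=n+1$. Then $h-n_2=2$, and so $f_2=0$. By (5.14), $m=m_1$ exceeds $m_2$, and
$$f_1=\xi_m^jf(\xi_1,\dots,\xi_{m-1})+O(\xi_m^{j+1}),\qquad j\geq 1,\;\;f\neq 0.$$
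Since $f_1$ is symmetric, $\deg f\geq j(m-1)$. Let $A'$ be the first block of $A$, restricted to $\xi_m=0$. The coefficient of $\xi_m^{j-1}$ in the $m$th row of $[A,A^F]=0$ gives
$$df\,(A'-\beta_1)=-(j-1)f\,d\beta_1.$$
Evaluating this on $\sum_{i<m}\xi_i^{-1}\ptl_{\xi_i}$, we obtain $(h-2m+2)\deg f=2(j-1)(m-1)$. But $h-2m+2=d_1+3\geq 2$. Thus $\deg f\leq (j-1)(m-1)$, which is a contradiction.$\qquad\Box$

\section{The $N=2$ Super KdV Equation}

In (1.1), $\Phi$ is an even function of $x,\theta_1,\theta_2$, and $D_i=\ptl_{\theta_i}+\theta_i\ptl$. Functionals are now integrals of even differential polynomials over $x,\theta_1,\theta_2$.
\psp

{\bf Theorem 6.1}. {\it If $a\neq -2,1,4$, every conservation law of (1.1) is a combination of the momentum $\int\Phi$ and the Hamiltonian $\int(\Phi D_1D_2\Phi+a\Phi^3/3)$.}
\psp

{\it Proof}. Put $e=a+2$, so that $e\neq 0,3,6$. In the bosonic limit $\Phi=w+\theta_2\theta_1u$, we have
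$$w_t=(-w_{xx}+euw+aw^3)_x,$$
$$u_t=(-u_{xx}+3u^2-eww_{xx}-(a-1)w_x^2+3aw^2u)_x.$$
Under the Miura map $u=v^2+v_x+w^2$, this is induced by (2.7) with $p=(v,w)$, the form $v^2+w^2$, and $H={1\over 2}\int(u^2+w_x^2+aw^2u)dx$. We find
$$\Pi=(c+k^2-A_{11})(c+k^2-A_{22})-e^2w^2(4v^2-k^2),\eqno(6.1)$$
$$A_{11}=6v^2+ew^2,\qquad A_{22}=ev^2+6(e-1)w^2,\qquad A_{12}=A_{21}=2evw.$$
In the variables $k$ and $c+k^2$, the curve is a nondegenerate conic with two distinct points over $k=0$. So $H$ is regular.

We apply the root test with $\alpha=2v$ and $c=2v^2+ew^2$, for which (3.4) holds. Put $s=v^2$, $z=w^2$ and
$$d=(6-e)s+(6-5e)z,\qquad N=4s(3d+2e^2z)^2-3d^2(d+e^2z).$$
Differentiating (6.1), we get $\nu=ez-6s-8e^2sz/d$ and $\det(A-\nu)=4sN/d^2$. Inverting the $2\times 2$ matrix in (3.5), we obtain
$$Y(\nu)+1={4e(e-3)\,z\,[3(e-2)d(s+z)+8e^2sz]\over N}.\eqno(6.2)$$
The numerator is not identically zero. At $z=0$, we have $N=3(6-e)^2(6+e)s^3$. So for $e\neq -6$, the function (6.2) vanishes at $z=0$ and is not constant. For $e=-6$, it equals
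$${6(s^2+3sz+3z^2)\over s^2+10sz+27z^2},$$
which is not constant either.

By Theorem 3.2, it remains to consider a conservation law with zero bosonic limit. The functionals of degree at most 2 are spanned by $\int\Phi$, $\int\Phi\ptl^{2j}\Phi$ and $\int\Phi\ptl^{2j}D_1D_2\Phi$, and their bosonic limits are linearly independent. So the lowest term has degree $m\geq 3$. It is conserved by $\Phi_t=-\Phi_{xxx}$. Since $\sum k_l^3\not\equiv 0$ on $\sum k_l=0$, it is zero.$\qquad\Box$
\psp

Together with the integrability of the three remaining cases (cf. [LM1-2], [P]), this proves part (c) of the Main Theorem.
\psp

{\bf Example}. For $n=2$, the three families of type A give $a=-2,4,4$ (cf. [BKS], [DG1], [KS]). Now take $n=2$ in type D, so that $L=D^3+U+\Xi D^{-1}\Xi$. Then $\E=\ptl+\Xi\ptl^{-1}\Xi$, and
$$L\E^{-1}=D+U\ptl^{-1}-\Xi(D\Xi)\ptl^{-2}+(\Xi_x(D\Xi)-\Xi^2U)\ptl^{-3}+\cdots.$$
Put ${\cal B}=(L\E^{-1})^2$. Then $({\cal B}^3)_+=\ptl^3+3(DU)\ptl+3(DU)_x-3\Xi\Xi_x$. The flow of $H_3^0$ is $\Xi_t=({\cal B}^3)_+(\Xi)$, $U_t=D(\res{\cal B}^3)$, that is,
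$$\Xi_t=(\Xi_{xx}+3\Xi DU-\Xi^3)_x,\qquad U_t=(U_{xx}+3UDU-3\Xi D\Xi_x-3\Xi^2U)_x.\eqno(6.3)$$
Substitute $D=D_1$, $\Xi=\Phi|_{\theta_2=0}$ and $U=-D_2\Phi|_{\theta_2=0}$, and reverse the time. Then (6.3) is exactly (1.1) with $a=1$. Thus this equation is the first member of the Berezinian family of $osp(2m|2m)$. It shares its Hamiltonian superoperator with the equations $a=-2,4$ because $osp(2|2)\cong sl(2|1)$.
\psp

{\bf Remark 6.2}. (a) Our theorems classify the integrable members of the families (1.1), (1.3) and (1.4). They do not exclude hierarchies that begin at a higher weight.

(b) The root test in Section 5 uses three roots of each $L_a$. The finitely many orthosymplectic algebras of rank less than 6 carry the hierarchies of Theorem 2.1, but we have not classified their Hamiltonians.

\vspace{0.5cm}

\noindent{\Large \bf References}

\begin{description}

\item[{[BIKP]}] S. Bellucci, E. Ivanov, S. Krivonos and A. Pichugin, $N=2$ super Boussinesq hierarchy: Lax pairs and conservation laws, {\it Phys. Lett.} {\bf B312} (1993), 463-470.

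\item[{[BKS]}] L. Bonora, S. Krivonos and A. Sorin, Towards the construction of $N=2$ supersymmetric integrable hierarchies, {\it Nucl. Phys.} {\bf B477} (1996), 835-854.

\item[{[BM]}] S. Bourque and P. Mathieu, The Painlev\'e analysis for $N=2$ super Korteweg-de Vries equations, {\it J. Math. Phys.} {\bf 42} (2001), 3517-3539.

\item[{[DG1]}] F. Delduc and L. Gallot, $N=2$ KP and KdV hierarchies in extended superspace, {\it Comm. Math. Phys.} {\bf 190} (1997), 395-410.

\item[{[DG2]}] F. Delduc and L. Gallot, Supersymmetric Drinfeld-Sokolov reduction, arXiv:solv-int/9802013.

\item[{[DG3]}] F. Delduc and L. Gallot, A note on the third family of $N=2$ supersymmetric KdV hierarchies, arXiv:solv-int/9901011.

\item[{[DS]}] V. G. Drinfel'd and V. V. Sokolov, Lie algebras and equations of Korteweg-de Vries type, {\it J. Soviet Math.} {\bf 30} (1985), 1975-2036.

\item[{[EH]}] J. Evans and T. Hollowood, Supersymmetric Toda field theories, {\it Nucl. Phys.} {\bf B352} (1991), 723-768.

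\item[{[FR1]}] J. M. Figueroa-O'Farrill and E. Ramos, Classical $N=2$ $W$-superalgebras and supersymmetric Gel'fand-Dickey brackets, {\it Nucl. Phys.} {\bf B368} (1992), 361-376.

\item[{[FR2]}] J. M. Figueroa-O'Farrill and E. Ramos, Classical $N=1$ $W$-superalgebras from Hamiltonian reduction, {\it Comm. Math. Phys.} {\bf 145} (1992), 43-55.

\item[{[GD]}] I. M. Gel'fand and L. A. Dikii, Asymptotic behaviour of the resolvent of Sturm-Liouville equations and the algebra of the Korteweg-de Vries equations, {\it Russian Math. Surveys} {\bf 30:5} (1975), 77-113.

\item[{[IK1]}] T. Inami and H. Kanno, Lie superalgebraic approach to super Toda lattice and generalized super KdV equations, {\it Comm. Math. Phys.} {\bf 136} (1991), 519-542.

\item[{[IK2]}] T. Inami and H. Kanno, {\it Int. J. Mod. Phys.} {\bf A7}, Suppl. 1A (1992), 419.

\item[{[K]}] A. M. Kamchatnov, Asymptotic integrability of nonlinear wave equations, arXiv:2407.04244.

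\item[{[KS]}] S. Krivonos and A. Sorin, Extended $N=2$ supersymmetric matrix $(1,s)$-KdV hierarchies, {\it Phys. Lett.} {\bf A251} (1999), 109.

\item[{[KW]}] B. A. Kupershmidt and G. Wilson, Modifying Lax equations and the second Hamiltonian structure, {\it Invent. Math.} {\bf 62} (1981), 403-436.

\item[{[LM1]}] C. A. Laberge and P. Mathieu, $N=2$ superconformal algebra and integrable $O(2)$ fermionic extensions of the Korteweg-de Vries equation, {\it Phys. Lett.} {\bf B215} (1988), 718-722.

\item[{[LM2]}] P. Labelle and P. Mathieu, A new $N=2$ supersymmetric Korteweg-de Vries equation, {\it J. Math. Phys.} {\bf 32} (1991), 923-927.

\item[{[M1]}] P. Mathieu, Supersymmetric extension of the Korteweg-de Vries equation, {\it J. Math. Phys.} {\bf 29} (1988), 2499-2506.

\item[{[M2]}] P. Mathieu, Open problems for the superKdV equations, arXiv:math-ph/0005007.

\item[{[MR]}] Yu. I. Manin and A. O. Radul, A supersymmetric extension of the Kadomtsev-Petviashvili hierarchy, {\it Comm. Math. Phys.} {\bf 98} (1985), 65-77.

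\item[{[P]}] Z. Popowicz, The Lax formulation of the ``new'' $N=2$ SUSY KdV equation, {\it Phys. Lett.} {\bf A174} (1993), 411.

\item[{[T]}] S. P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, {\it Math. USSR Izv.} {\bf 37} (1991), 397-419.

\item[{[W]}] G. B. Whitham, {\it Linear and Nonlinear Waves}, Wiley, 1974.

\item[{[X]}] X. Xu, Variational calculus of supervariables and related algebraic structures, {\it J. Algebra} {\bf 223} (2000), 396-437.

\item[{[Y]}] C. M. Yung, The $N=2$ supersymmetric Boussinesq hierarchies, {\it Phys. Lett.} {\bf B309} (1993), 75-84.

\item[{[YW]}] C. M. Yung and R. C. Warner, The $N=2$ super $W_4$ algebra and its associated generalized KdV hierarchies, arXiv:hep-th/9301077.

\end{description}
\end{document}
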